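# On the Uniqueness of the Finite BPS Spectrum of $\mathcal N=2$ Yang–Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We classify the finite BPS spectra of pure $\mathcal N=2$ Yang–Mills theory for every simple gauge group $G$, within the framework of BPS quivers. For simply laced $G$ there is exactly one up to duality. It consists of the $\dim G-\operatorname{rank}G$ dyons that are stable at the origin of the moduli space. For all other $G$ there is none. The proof counts quiver mutations in a weak coupling frame and covers the entire mutation class. As a by-product we find a four-node quiver that has a reddening sequence, although no quiver mutation equivalent to it has a maximal green sequence.

## 1. Introduction

Pure $\mathcal N=2$ gauge theory has infinitely many BPS states at weak coupling, but most of them can decay on the way to strong coupling. For $G=SU(2)$ only a monopole and a dyon survive [1]. Lerche [2] used boundary conformal field theory to find the survivors for $SU(N)$ at the origin of the moduli space. He obtained $N(N-1)$ dyons, and traced their finite number to the truncation of the $SU(2)_{N-2}$ fusion rules.

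This spectrum has since been recovered from quivers and extended to all simply laced groups, with two dyons per positive root [3,4,5]. The surrounding walls of marginal stability were explored in [6], and wild spectra are known to occur elsewhere already for $SU(3)$ [7]. To our knowledge, two questions have remained open. One is whether there are other finite spectra, as there are in Argyres–Douglas theories. The other is whether the truncation happens at all for non-simply laced groups. Their quivers were constructed in [8], but the correspondence between finite chambers and $Q$-systems was developed only in the simply laced case [9].

In this note we answer both questions. We use the standard dictionary [4], according to which the BPS states in a vacuum are described by a quiver in a fixed mutation class. Away from walls of marginal stability, a rotation of the half-plane of particle central charges produces one mutation for each state that leaves it. If the spectrum is finite, a rotation by $\pi$ gives a *maximal green sequence* [10], whose steps list the particles. This dictionary is our only physical input. What we prove is a statement about quivers.

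Let $G$ have rank $r$ and simple roots $\alpha_a$, and put $t_a=2/(\alpha_a,\alpha_a)$, normalized to $1$ for long roots. The charge lattice $\Gamma$ consists of pairs $[g;w]$, with $g$ in the coroot lattice and $w$ in the root lattice. Its pairing is $w'(g)-w(g')$. The semi-classical dyons of the simple roots have charges $\gamma_{a,m}=[\alpha_a^\vee;m\alpha_a]$, with

$$
\langle\gamma_{a,m},\gamma_{b,m'}\rangle=t_at_b\,(\alpha_a,\alpha_b)\Big(\frac{m'}{t_b}-\frac m{t_a}\Big). \tag{1}
$$

Every $k\in\mathbb Z^r$ gives a basis of $\Gamma$,

$$
B(k)=\{\gamma_{a,k_a},\ -\gamma_{a,k_a-1}\}_{a=1,\dots,r}. \tag{2}
$$

A basis defines a quiver, with $\langle c,c'\rangle$ arrows from $c$ to $c'$ whenever this number is positive. The Yang–Mills quiver $Q_G$ is that of $B(0)$ [4,8]. (Other conventions reverse the arrows or transpose the Cartan matrix, which does not affect the conclusions.) Our result is the following.

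> *Let $Q$ be any quiver mutation equivalent to $Q_G$.*
>
> *(i) If $G$ is not simply laced, then $Q$ has no maximal green sequence.*
>
> *(ii) If $G$ is simply laced, with Coxeter number $h$, then $Q$ has a maximal green sequence if and only if it is the quiver of some $B(k)$ with $|k_a-k_b|\le1$ for all neighbours $a,b$ in the Dynkin diagram. Every such sequence has $rh=\dim G-r$ steps. Up to signs and an isometry of $\Gamma$, its charges are the strong coupling charges (17).*

Multiple arrows often rule out maximal green sequences for a given quiver [11,12]. The difficulty here is that the existence of such a sequence is not invariant under mutation [13], while for $r\ge2$ the mutation class of $Q_G$ is infinite. We therefore need a counting argument that treats all its members at once.

## 2. Quiver description of the dyon towers

We work on the exchange graph of $Q_G$. Its vertices are the seeds of the cluster algebra, up to relabelling of the nodes, and its edges are the mutations. An oriented edge will be called a *step*.

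To assign charges, one picks a reference seed $y$, called the *frame*, and a basis $e_i$ of $\Gamma$ that reproduces its quiver. The charges $c_i(x)$ of any other seed $x$ follow from the rule for mutation at a node $i$:

$$
c_i\to-c_i,\qquad c_j\to c_j+\max\big(0,\ \varepsilon\langle c_i,c_j\rangle\big)\,c_i\quad(j\ne i). \tag{3}
$$

If $c_i$ is a non-negative combination of the $e$'s, then $\varepsilon=+1$ and the node and the step are *green*. If it is a non-positive combination, then $\varepsilon=-1$ and they are *red*. Reversing a step changes its colour. A path from $y$ is a *reddening sequence* if, in the frame $y$, it ends at a seed with only red nodes. It is a *maximal green sequence* if in addition all its steps are green.

We will use five known facts.

**(A)** [14] Every node is green or red. The charges $c_i(x)$ do not depend on the path, and they form a basis that reproduces the quiver of $x$. The open cones

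$$
K(x)=\{\theta\in\operatorname{Hom}(\Gamma,\mathbb R):\ \theta(c_i(x))>0\text{ for all }i\}
$$

of distinct seeds are disjoint, and a mutation at $i$ passes through the common facet $\theta(c_i)=0$. An isomorphism between the quivers of two seeds extends to an automorphism $\varphi$ of the exchange graph. The charges of $\varphi x$ in the frame $\varphi y$ have the same components as those of $x$ in the frame $y$.

**(B)** [12, §2.1] Let the frame $y'$ and its basis arise from $y$ by mutation at $e_i$. No cone $K(x)$ meets the hyperplane $\theta(e_i)=0$. Seeds on the side $\theta(e_i)<0$ have the same charges in both frames. A step has different colours in the two frames exactly when it crosses the hyperplane.

Write $R_y(p)$ for the number of steps of a path $p$ that are red in the frame $y$. Then (B) gives

$$
R_{y'}(p)-R_y(p)=\chi(\text{end of }p)-\chi(\text{start of }p), \tag{4}
$$

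where $\chi=1$ on the side $\theta(e_i)<0$ and $\chi=0$ on the other. By iteration, the difference between the red counts in any two frames depends only on the endpoints of $p$.

**(C)** [13,15] A seed with only red nodes has the charges $-e_i$. We denote it by $Dy$. If it exists for one frame $y$, it exists for all, and $D$ is an automorphism of the kind described in (A). By its definition, $D$ commutes with all such automorphisms.

**(D)** [12] A maximal green sequence never mutates a node that is, at that moment, the source of a multiple arrow.

**(E)** [16] Choose a non-degenerate superpotential for the quiver of the frame, and consider the finite-dimensional nilpotent representations that obey its relations. The charge of a representation is its dimension vector. For each seed $x$ there is a torsion pair such that the charges of torsion objects are non-positive combinations of the $c_i(x)$, and those of torsion-free objects are non-negative combinations. Moreover, for representations with disjoint supports the Calabi–Yau property gives

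$$
\langle M',M\rangle=\dim\operatorname{Ext}^1(M',M)-\dim\operatorname{Ext}^1(M,M'). \tag{5}
$$

Call $U\neq0$ *$\theta$-semistable* if $\theta(U)=0$ and $\theta\ge0$ on all its subrepresentations. By (E), there is no such $U$ when $\theta$ lies in a cone $K(x)$. Indeed, its torsion subrepresentation would have to vanish, and then $\theta(U)>0$.

We now single out some special seeds. Call $k\in\mathbb Z^r$ *admissible* if

$$
\frac{k_b-1}{t_b}\le\frac{k_a}{t_a}\qquad\text{for all ordered pairs of neighbours }a,b. \tag{6}
$$

For simply laced $G$ this is the condition in (ii). It is preserved by componentwise minima and by adding integer multiples of $t=(t_1,\dots,t_r)$. Inequalities between vectors will be understood componentwise, and $1_a$ denotes a unit vector.

Admissible vectors $k\le k'$ can be joined by unit increases through admissible vectors. To see this, choose among the $a$ with $k_a<k'_a$ one that minimizes $k_a/t_a$. Every neighbour $b$ then obeys $k_a/t_a\le k_b/t_b$, by minimality if $k_b<k'_b$ and by (6) for $k'$ otherwise. Hence $k+1_a$ is admissible.

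Suppose that $k$ and $k+1_a$ are both admissible. By (1), the charge $\gamma_{a,k_a}$ has pairing $2$ with its partner $-\gamma_{a,k_a-1}$, and non-positive pairing with the rest of $B(k)$. Rule (3) with $\varepsilon=+1$ thus turns $B(k)$ into $B(k+1_a)$. Starting from the seed $x_0$ of $Q_G$, these mutations and their inverses define a seed $x_k$ for each admissible $k$.

In the frame $x_l$, with basis $B(l)$, we have

$$
\gamma_{a,m}=(m-l_a+1)\,\gamma_{a,l_a}+(m-l_a)\,(-\gamma_{a,l_a-1}). \tag{7}
$$

All increasing steps above $l$ are therefore green, and $x_k$ has the charges $B(k)$ whenever $k\ge l$. Taking $l$ low enough and using (A), we see that $x_k$ does not depend on the route from $0$ to $k$.

The $x_k$ are the seeds of the $Q$-system [17], and we will call their set the *belt*. The Witten effect $[g;w]\to[g;w+g]$ sends $\gamma_{a,m}$ to $\gamma_{a,m+t_a}$ and preserves (1). By (A) it induces an automorphism $\tau$ of the exchange graph, with $\tau x_k=x_{k+t}$.

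## 3. Weak coupling frame and mutation index

The idea is to locate an arbitrary seed relative to the dyon towers, by moving the frame far down the belt. The resulting labels are close in spirit to the Wilson–'t Hooft charges of line defects [18] and to the stabilized $g$-vectors of [19]. The use of two-node subquivers follows [13].

For any $n\in\mathbb Z^r$, admissible or not, define the wedge

$$
W(n)=\{\theta:\ \theta(\gamma_{a,n_a-1})<0<\theta(\gamma_{a,n_a})\text{ for all }a\}. \tag{8}
$$

Since $\theta(\gamma_{a,m})$ is an affine function of $m$, the wedges are disjoint and no $\gamma_{a,m}$ vanishes on them. We call a point in the interior of a facet *generic* if the only charges it annihilates are the multiples of the mutated one.

> **(I)** *Fix $d$ and an admissible $l$ with all $l_a<-d$. In the frame $x_l$, the cone of every seed $x$ within distance $d$ of $x_0$ lies in a wedge $W(n(x))$. A step between such seeds either mutates a charge $\pm\gamma_{a,m}$ and changes $n$ by $\pm1_a$, or leaves $n$ unchanged. The charges of these seeds and the colours of these steps do not depend on $l$.*

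For the proof, note that the two nodes of $B(l)$ with label $a$ span a Kronecker quiver. For $j=m-l_a\ge0$, let $M_{a,m}$ be its indecomposable representation $\mathbb C^{j+1}\rightrightarrows\mathbb C^j$. It has charge $\gamma_{a,m}$ by (7). It obeys the relations, because all paths of length two or more act on it as zero.

The kernels of the nonzero linear combinations of its two maps are lines, and these lines span $\mathbb C^{j+1}$. On any proper subspace some combination is therefore injective. It follows that a proper subrepresentation has dimensions $(d_1,d_2)$ with $d_2\ge d_1$. Its charge is $d_1\delta_a-(d_2-d_1)\gamma_{a,l_a-1}$, where $\delta_a=[0;\alpha_a]$. So $\theta$ is positive on all proper nonzero subrepresentations of $M_{a,m}$ as soon as

$$
\theta(\delta_a)>0,\qquad\theta(\gamma_{a,l_a-1})<0. \tag{9}
$$

If all $n_a>l_a$, then (9) holds on $W(n)$, and holds weakly on its closure. At every boundary point, one of the $M_{a,n_a}$ or $M_{a,n_a-1}$ is thus semistable. By (E) no cone meets the boundary, so a cone that meets $W(n)$ is contained in it.

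We now use induction on the distance, starting from $K(x_0)=W(0)$. Consider a step $x\to x'$ with $K(x)\subset W(n)$. If its facet lies in none of the hyperplanes that bound $W(n)$, a generic point of the facet lies in $W(n)$. Then $K(x')$ meets $W(n)$ and is contained in it. Otherwise the mutated charge, being primitive and positive on $K(x)$, is $\gamma_{a,n_a}$ or $-\gamma_{a,n_a-1}$. Then $K(x')$ meets $W(n+1_a)$ or $W(n-1_a)$, respectively, and is contained in it. Throughout we have $n_a\ge-d>l_a$, as required.

Finally, let $l'\le l$ be admissible. The frame $x_l$ is reached from $x_{l'}$ by mutating charges $\gamma_{a,m}$ with $m<l_a$. These are negative on all the cones in question, so by (B) the charges and colours do not change. Any two choices of $l$ have a common admissible lower bound, and this proves (I).

We can therefore send $l\to-\infty$, and we call the limit the *weak coupling frame*. A step is *forward* or *backward* according to whether it is green or red in this frame. It is *elementary* of type $a$ if it changes $n_a$, and *composite* if it leaves $n$ unchanged. Elementary forward steps raise the height $H(x)=\sum_an_a(x)$ by one, and elementary backward steps lower it by one. By (A) we have $n(\tau x)=n(x)+t$. Moreover, if $n(x)=k$ is admissible then $x=x_k$, because $K(x_k)$ already fills $W(k)$.

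The next statement is the heart of the matter. It says that a path which meets two dyons in the wrong order is forced to cross the wall of a bound state in the forward direction.

> **(II)** *Suppose that a finite path has only elementary forward and composite backward steps. If it mutates $\gamma_{b,m'}$ before $\gamma_{a,m}$, where $a$ and $b$ are neighbours, then $m'/t_b\le m/t_a$. Consequently, a seed of the path lies in the belt if it is both preceded and followed by elementary steps of every type.*

Assume instead that $m'/t_b>m/t_a$. Since $n_b$ never decreases, we may take $\gamma_{b,m'}$ to be the last step of type $b$ before $\gamma_{a,m}$. Work in a frame $x_l$ low enough for the whole path, and put $M=M_{a,m}$ and $M'=M_{b,m'}$. By (1) we have $\langle M',M\rangle>0$, so (5) provides a non-split extension

$$
0\to M\to E\to M'\to0. \tag{10}
$$

Choose a continuous curve $\theta_s$, $0\le s\le1$, from a generic point of the facet of the first step to a generic point of the facet of the second. Let it run through the intermediate cones in order, crossing the facets between them at generic points.

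A strict linear inequality that holds on two adjacent cones also holds in the interior of their common facet. Thus (9) holds along the whole curve. For the same reason $\theta_s(M)>0$ for $s<1$, since $n_a\le m$ up to that point. Hence $\theta_s$ is positive on *all* nonzero subrepresentations of $M$ for $s<1$.

Let $f(s)$ be the minimum of $\theta_s(U)$ over the nonzero subrepresentations $U\subset E$. Only finitely many charges occur, so $f$ is continuous. If $U'$ denotes the image of $U$ in $M'$, then

$$
\theta_s(U)=\theta_s(U\cap M)+\theta_s(U').
$$

At $s=0$ both terms are non-negative. They vanish together only if $U\cap M=0$ and $U'=M'$, which would split (10). So $f(0)>0$. At $s=1$ we have $\theta_1(M)=0$ and $\theta_1(M')<0$, so $f(1)\le\theta_1(E)<0$.

At the first zero $s_*$ of $f$, some $U\subset E$ is semistable. By (E), $\theta_{s_*}$ lies on an intermediate facet. By genericity, the charge of $U$ is a multiple of the mutated charge. The multiple is positive, because $\theta_s$ is positive on both just before $s_*$. The step is therefore forward, and hence elementary.

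This means that $U$ is supported on a single Kronecker pair, which must be $a$ or $b$. It is not $b$, as no step of that type intervenes. If it is $a$, then $U\subset M$ and $\theta_{s_*}(U)>0$, a contradiction. This proves the first part of (II). For the second part, the path mutates $\gamma_{b,n_b(x)-1}$ before reaching $x$ and $\gamma_{a,n_a(x)}$ afterwards. So $n(x)$ obeys (6), and $x$ lies in the belt.

For the rest of this section we assume that a reddening sequence exists, so that $D$ is defined.

> **(III)** *$D$ maps the belt onto itself, and forward steps to forward steps. One has $Dx_0=x_\kappa$ with all $\kappa_a<0$, and*
> $$H(Dx_k)=H(x_k)-L,\qquad L=-\sum_a\kappa_a. \tag{11}$$

Indeed, an increasing belt path from $x_k$ to $\tau x_k$ has $\sum_at_a$ steps. Its image under $D^{\pm1}$ runs from $z=D^{\pm1}x_k$ to $\tau z$, and so changes $n$ by $t$. All steps of the image must then be elementary and forward, and every type occurs. We precede the image by its translate under $\tau^{-1}$ and apply (II). This shows that $z$ lies in the belt.

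In particular $Dx_0=x_\kappa$ for some $\kappa$, and $Dx_{-Nt}=x_{\kappa-Nt}$. By (A), the colour of a step in the frame $x_{-Nt}$ equals that of its image in the frame $x_{\kappa-Nt}$. Letting $N\to\infty$, we find that $D$ preserves the forward direction. Steps within the belt are elementary and the belt is connected, so (11) follows.

It remains to fix the sign of $\kappa$. By (3), a node $j$ that is never mutated keeps the coefficient $1$ of $e_j$, and so stays green. If $\kappa_a=0$, the belt path from $0$ down to $\min(0,\kappa)$ and up to $\kappa$ would never mutate the pair $a$. This is impossible for a reddening sequence. Next, (6) forbids opposite signs of $\kappa$ at neighbouring nodes, so all $\kappa_a$ have the same sign. If they were positive, $x_\kappa$ would have the green charges $\gamma_{a,\kappa_a}$ in the frame $x_0$. This proves (III).

We can now define the quantity that controls the spectrum. For a path $p$ from a seed $y$ to $Dy$, let $R_\infty(p)$ be its number of backward steps, and set

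$$
I=R_\infty(p)-R_y(p). \tag{12}
$$

By (4), this *mutation index* does not depend on $p$. It does not depend on $y$ either, by an argument modelled on the rotation lemma of [12]. For a neighbour $y'$ of $y$, let $p'$ consist of the step $y'\to y$, the path $p$, and the step $Dy\to Dy'$. By (III) exactly one of the two new steps is backward, so $R_\infty(p')=R_\infty(p)+1$. In the frame $y'$ both new steps are green, since the first leaves the all-green seed and the last enters the all-red one. Hence (4) gives $R_{y'}(p')=R_{y'}(p)=R_y(p)+1$, and $I$ is unchanged.

To evaluate the index, take a decreasing belt path $p_0$ from $x_0$ to $x_\kappa$. It has $L$ steps, all of them backward, and so

$$
I=L-\rho,\qquad\rho=R_{x_0}(p_0)\ge0. \tag{13}
$$

## 4. Finite BPS spectra

Let $p$ be a maximal green sequence that starts at an arbitrary seed $x$, at distance $d$ from $x_0$. Since $R_x(p)=0$, it has exactly $L-\rho$ backward steps. Each $D^jp$ is again a maximal green sequence, and these join up to an infinite path $p,Dp,D^2p,\dots$. Physically, we keep rotating the half-plane.

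Consider the first $j$ pieces of this path. Let $N_-$ and $N_+$ count their elementary backward and elementary forward steps, and let $N_c$ count their composite backward steps. Then

$$
N_-+N_c=j(L-\rho).
$$

On the other hand, $D^jx$ is at distance $d$ from $D^jx_0$, whose height is $-jL$ by (11). Therefore

$$
N_--N_+=H(x)-H(D^jx)\ge jL-2d.
$$

Subtracting the two relations, we obtain

$$
j\rho+N_++N_c\le2d\qquad\text{for all }j. \tag{14}
$$

So $\rho=0$, and from some point on the path has only elementary backward and composite forward steps.

Every type of elementary step keeps occurring. Indeed, (6) bounds the differences $n_a/t_a-n_b/t_b$ on the belt, and the height of $D^jx_0$ tends to $-\infty$. Hence every $n_a(D^jx_0)$ tends to $-\infty$, and so does every $n_a(D^jx)$.

Read in reverse, long segments of the tail thus satisfy the hypotheses of (II). It follows that $D^jp$ lies in the belt for large $j$, and that all its steps are elementary and backward. We apply $D^{-j}$ and use (III) to conclude:

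> **(IV)** *Every maximal green sequence in the mutation class of $Q_G$ is a decreasing path of length $L$ in the belt.*

Suppose first that $G$ is not simply laced. Choose a long root $\alpha_a$ and a neighbouring short root $\alpha_b$, so that $t_a=1$, $t_b\ge2$ and $(\alpha_a,\alpha_b)=-1$. The infinite path mutates $-\gamma_{b,m}$ for all sufficiently negative $m$. Take $m=t_b\mu$ with $\mu$ an integer. Condition (6), imposed before and after this step, gives $k_a\in\{\mu,\mu+1\}$. The quiver therefore contains either the node $-\gamma_{a,\mu-1}$ or the node $\gamma_{a,\mu+1}$. By (1),

$$
\langle-\gamma_{b,m},-\gamma_{a,\mu-1}\rangle=\langle-\gamma_{b,m},\gamma_{a,\mu+1}\rangle=t_b\ge2. \tag{15}
$$

In both cases one of the maximal green sequences $D^jp$ mutates the source of a multiple arrow. This contradicts (D) and proves (i).

Now let $G$ be simply laced. We first recall the known strong coupling sequence [4,9], in a form that displays the fusion rules of [2]. Work in the frame $x_0$, write $u_a=-\gamma_{a,-1}$ and $v_a=\gamma_{a,0}$, and let $A$ be the adjacency matrix of the Dynkin diagram.

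Descend the belt in rounds $\ell=0,1,\dots$, lowering every $k_a$ by one in each round. Let $q_a^{(\ell)}$ be the charges mutated in round $\ell$. By (1), there are no arrows among these $r$ nodes. The only arrows leaving the node with label $a$ are $A_{ab}$ arrows to the other node of each pair $b$. As long as the steps are green, (3) gives

$$
q^{(\ell+1)}=A\,q^{(\ell)}-q^{(\ell-1)},\qquad q^{(0)}=u,\quad q^{(-1)}=-v. \tag{16}
$$

Define $V_{-1}=0$, $V_0=1$ and $V_{\ell+1}=AV_\ell-V_{\ell-1}$. These are the fused adjacency matrices of the $SU(2)_{h-2}$ boundary theory [20]. They have non-negative entries for $\ell\le h-2$, while $V_{h-2}=\nu$ is the permutation matrix of a diagram symmetry and $V_{h-1}=0$. The first $h$ rounds are therefore green, with charges

$$
q^{(\ell)}=V_\ell\,u+V_{\ell-1}\,v,\qquad\ell=0,\dots,h-1. \tag{17}
$$

After them the nodes carry $q^{(h)}=-\nu u$ and $-q^{(h-1)}=-\nu v$, and are all red. The charges (17) are the two copies of the positive roots found in [4]. For $SU(N)$ the entries of $V_\ell$ are the Verlinde coefficients, and one recovers the $N(N-1)$ boundary states of [2].

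We read off that $L=I=rh$ and that $Dx_k=x_{k'}$ with $k'_a=k_{\nu(a)}-h$. Here all $k'_a<k_a$, because the components of $k$ differ by at most $r-1<h$. By (12), every decreasing belt path from $k$ to $k'$ has $R_{x_k}=L-I=0$, and is thus a maximal green sequence. By (IV) there are no others.

It remains to compare their charges. Suppose that two such paths leave $k$ by lowering different components $a$ and $b$. If $a$ and $b$ are neighbours, (6) forces $k_a=k_b$. In either case (1) shows that there are no arrows between the two mutated nodes. The two steps can then be made in either order, through admissible vectors and with the same charges. By induction on the length, all paths from $k$ to $k'$ carry the same set of charges.

Next, move the starting point across the first step, whose charge is some $e_i$. A green path cannot recross the hyperplane $\theta(e_i)=0$. So by (B) the remaining steps keep their charges in the new frame, and the new last step has charge $-e_i$. The spectrum is unchanged up to signs. Every belt seed is reached by such moves from some $x_{Nt}=\tau^Nx_0$, where the charges are given by (17) up to an isometry. This completes the proof of (ii).

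## 5. Discussion

The boundary state construction of [2] describes one highly symmetric vacuum. We have found that the spectrum it produces is singled out by finiteness alone. In simply laced Yang–Mills theory, any sequence of wall crossings leads either back to this spectrum, up to duality, or to infinitely many states. In particular there is no chamber with fewer dyons, and none with finitely many extra bound states. Since the Dynkin diagram is a tree, at most $3^{r-1}$ quivers in the mutation class can describe a finite spectrum.

For non-simply laced groups, the expectation that the spectrum becomes finite at strong coupling fails. The mechanism is easily seen for $SO(5)$. Label the nodes $\gamma_{a,0},-\gamma_{a,-1},\gamma_{b,0},-\gamma_{b,-1}$ by $1,2,3,4$, with $\alpha_b$ short. The quiver is

$$
1\rightrightarrows2\rightrightarrows3\rightrightarrows4,\qquad4\to1,\qquad4\to2. \tag{18}
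$$

Descending the belt, rule (3) gives the following charges in the frame $x_0$. Here $1021$ stands for $e_1+2e_3+e_4$, and so on.

| mutated node | $c_1$ | $c_2$ | $c_3$ | $c_4$ |
|---|---|---|---|---|
| (start) | 1000 | 0100 | 0010 | 0001 |
| 4 | 1001 | 0101 | 0010 | −0001 |
| 2 | 1001 | −0101 | 0010 | 0100 |
| 3 | 1021 | −0101 | −0010 | 0100 |
| 4 | 1121 | −0001 | −0010 | −0100 |
| 1 | −1121 | −0001 | −0010 | 1021 |
| 3 (red) | −1121 | −0001 | 0010 | 1001 |
| 4 | −0120 | 1000 | 0010 | −1001 |
| 2 | −0120 | −1000 | 0010 | −0001 |
| 3 | −0100 | −1000 | −0010 | −0001 |

This is a reddening sequence with $L=9$ and $\rho=1$. The index is $I=8$, just what two dyons per positive root would give. However, each rotation by $\pi$ has to cross nine elementary walls backward on average, and a finite spectrum can supply only eight backward steps.

The example also has a purely mathematical consequence. Muller's quiver [13] has a reddening sequence and no maximal green sequence, but it acquires one after mutation. The quiver (18) has a reddening sequence, and by (i) *no* member of its mutation class has a maximal green sequence. The two existence properties thus differ even as properties of mutation classes. We know of no earlier example of this.

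Our argument does not determine the infinite spectra, nor the boundary of the finite chamber in terms of the Coulomb moduli. It would be interesting to find the spectrum of the non-simply laced theories near the origin, perhaps from boundary states twisted by a diagram automorphism. The $SO(5)$ computation also suggests that reddening sequences exist for every $G$, with $I$ equal to the number of roots, but we have not proved this. Finally, theories with matter can have several finite chambers [4], and one may ask whether an index like (12) classifies those as well.

## References

[1] N. Seiberg and E. Witten, *Electric-magnetic duality, monopole condensation, and confinement in N=2 supersymmetric Yang-Mills theory*, hep-th/9407087; F. Ferrari and A. Bilal, *The strong-coupling spectrum of the Seiberg-Witten theory*, hep-th/9602082.

[2] W. Lerche, *On a boundary CFT description of nonperturbative N=2 Yang-Mills theory*, hep-th/0006100.

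[3] B. Fiol, *The BPS spectrum of N=2 SU(N) SYM and parton branes*, hep-th/0012079.

[4] M. Alim, S. Cecotti, C. Córdova, S. Espahbodi, A. Rastogi and C. Vafa, *N=2 quantum field theories and their BPS quivers*, arXiv:1112.3984.

[5] W.-y. Chuang, D.-E. Diaconescu, J. Manschot, G. W. Moore and Y. Soibelman, *Geometric engineering of (framed) BPS states*, arXiv:1301.3065.

[6] E. D'Hoker, T. T. Dumitrescu and E. Nardoni, *Exploring the strong-coupling region of SU(N) Seiberg-Witten theory*, arXiv:2208.11502.

[7] D. Galakhov, P. Longhi, T. Mainiero, G. W. Moore and A. Neitzke, *Wild wall crossing and BPS giants*, arXiv:1305.5454.

[8] S. Cecotti and M. Del Zotto, *4d N=2 gauge theories and quivers: the non-simply laced case*, arXiv:1207.7205.

[9] S. Cecotti and M. Del Zotto, *Y systems, Q systems, and 4D N=2 supersymmetric QFT*, arXiv:1403.7613.

[10] B. Keller, with an appendix by L. Demonet, *A survey on maximal green sequences*, arXiv:1904.09247.

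[11] D. Xie, *BPS spectrum, wall crossing and quantum dilogarithm identity*, arXiv:1211.7071.

[12] T. Brüstle, S. Hermes, K. Igusa and G. Todorov, *Semi-invariant pictures and two conjectures on maximal green sequences*, arXiv:1503.07945.

[13] G. Muller, *The existence of a maximal green sequence is not invariant under quiver mutation*, arXiv:1503.04675.

[14] H. Derksen, J. Weyman and A. Zelevinsky, *Quivers with potentials and their representations II*, arXiv:0904.0676; T. Nakanishi and A. Zelevinsky, *On tropical dualities in cluster algebras*, arXiv:1101.3736; G. Cerulli Irelli, B. Keller, D. Labardini-Fragoso and P.-G. Plamondon, *Linear independence of cluster monomials for skew-symmetric cluster algebras*, arXiv:1203.1307; M. Gross, P. Hacking, S. Keel and M. Kontsevich, *Canonical bases for cluster algebras*, arXiv:1411.1394.

[15] T. Brüstle, G. Dupont and M. Pérotin, *On maximal green sequences*, arXiv:1205.2050; A. Goncharov and L. Shen, *Donaldson-Thomas transformations of moduli spaces of G-local systems*, arXiv:1602.06479.

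[16] H. Derksen, J. Weyman and A. Zelevinsky, *Quivers with potentials and their representations I*, arXiv:0704.0649; K. Nagao, *Donaldson-Thomas theory and cluster algebras*, arXiv:1002.4884; B. Keller and D. Yang, *Derived equivalences from mutations of quivers with potential*, arXiv:0906.0761; B. Keller, *Cluster algebras and derived categories*, arXiv:1202.4161, §7.

[17] R. Kedem, *Q-systems as cluster algebras*, arXiv:0712.2695; P. Di Francesco and R. Kedem, *Q-systems as cluster algebras II*, arXiv:0803.0362, and *Q-systems, heaps, paths and cluster positivity*, arXiv:0811.3027.

[18] C. Córdova and A. Neitzke, *Line defects, tropicalization, and multi-centered quiver quantum mechanics*, arXiv:1308.6829; S. Cautis and H. Williams, *Cluster theory of the coherent Satake category*, arXiv:1801.08111.

[19] C. Geiss, D. Hernandez and B. Leclerc, *Representations of shifted quantum affine algebras and cluster algebras I*, arXiv:2401.04616.

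[20] R. E. Behrend, P. A. Pearce, V. B. Petkova and J.-B. Zuber, *Boundary conditions in rational conformal field theories*, hep-th/9908036; W. Lerche, C. A. Lütken and C. Schweigert, *D-branes on ALE spaces and the ADE classification of conformal field theories*, hep-th/0006247.
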